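\documentclass[twocolumn,prd,nofootinbib,aps,floatfix,amsmath,amssymb]{revtex4}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\DM}{{\rm\scriptscriptstyle DM}}
\newcommand{\SM}{{\rm\scriptscriptstyle SM}}

\begin{document}
\title{Mass Range and Diphoton Signal of Subdominant Inert Doublet\\
Dark Matter with a Strong Electroweak Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical scans have shown that an inert doublet can make the electroweak
phase transition strongly first order while supplying a small part of the dark
matter (DM). The original scenario had a DM mass near 200 GeV and predicted a
10\% deficit in $h\to\gamma\gamma$. We prove closed-form sufficient conditions
for $v_c/T_c>1$ from the resummed one-loop potential, with no high-temperature
truncation. They can be met for every DM mass from 150 GeV to 1.8 TeV, within
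tree-level unitarity and the LZ limit. Conversely, for a nonnegative DM-Higgs
coupling, we prove that unitarity excludes a strong transition above 2.9 TeV.
Between 1 and 1.7 TeV this coupling can be as large as unity, and the inert
state is then less than 1\% of the DM. We also find a region where the one-loop
diphoton rate has its standard model value, so the deficit is not a necessary
signal. In both regions the Higgs self-coupling is enhanced by more than 45\%.
\end{abstract}
\maketitle

{\bf Introduction.} Electroweak baryogenesis \cite{KRS} requires a first order
electroweak phase transition (EWPT) in which the Higgs field jumps by more than
the temperature, $v_c/T_c>1$. The standard model (SM) has only a crossover
\cite{KLRS}, and it also lacks a dark matter (DM) candidate. A second Higgs
doublet that is odd under a $Z_2$ symmetry can remedy both defects: its
lightest component is stable, and its loops reshape the Higgs potential.

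Early studies of this inert doublet model required the full relic density,
which placed the DM mass near $m_h/2$ \cite{CNSZ,BC,GCK}. Cline and Kainulainen
\cite{CK} opened up a much larger region by letting the inert state be
$0.1$--$3\%$ of the DM. Their Monte Carlo favored $m_\DM\sim200$ GeV and a
DM-Higgs coupling of order one, and it predicted a 10\% reduction of
$h\to\gamma\gamma$. Later work refined the potential and found reductions of
7--10\% at its benchmarks \cite{BPS}, and mapped heavier spectra and multistep
transitions \cite{FGJ,BDKM}. Direct detection has meanwhile gained three orders
of magnitude \cite{LZ}. The most recent analysis \cite{BG}, whose general scan
covers inert masses up to 1.5 TeV, finds that subdominant DM with a strong EWPT
survives, because the separate portal couplings can be large while the DM-Higgs
coupling is not. All of these results rest on numerical sampling.

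Here we determine analytically how far the scenario extends. We prove that the
transition is strong throughout two explicit regions. The first reaches
$m_\DM=1.8$ TeV, beyond the range of these scans, and we prove a ceiling of
2.9 TeV. In the second the charged scalar does not couple to the Higgs boson,
and the diphoton deficit disappears. The method is to consider a weighted
average of the second derivative of the potential with respect to $h^2$. The
Higgs mass terms drop out of it, and each Matsubara mode enters with a definite
sign, so that a few inequalities replace the scan.

The physical mechanisms are known. Heavy scalars strengthen the transition
through zero-temperature loops, which act like an $|H|^6$ operator
\cite{GSW,BPS} and raise the Higgs self-coupling \cite{KOS}; an empirical
zero-temperature criterion was studied in ref.\ \cite{HH}. The closest
precedent for our first region is ref.\ \cite{KT}, which numerically found mass
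limits of 1.6--2 TeV in the non-inert two-doublet model, but treated the inert
model only at $m_\DM=m_h/2$. Our second region combines the single-scalar
mechanism of ref.\ \cite{CMY} with the twisted custodial symmetry of ref.\
\cite{GH}. Ref.\ \cite{BG} remarks that one portal coupling can suffice, and
individual points of earlier scans may lie in our regions. To our knowledge the
theorems below, the resulting range of DM masses, and the demonstration of a
strong transition with no diphoton deficit in this model are new.\\

{\bf Model and Methodology.} We write the scalar potential as
\begin{align}
V_0={}&\lambda\left(|H|^2-\tfrac12v^2\right)^2+m_1^2|S|^2+\lambda_S|S|^4
+\lambda_1|H|^2|S|^2\nonumber\\
&+\lambda_2|H^\dagger S|^2+\left[\lambda_3(H^\dagger S)^2+{\rm h.c.}\right].
\end{align}
The inert masses are $m_i^2=m_1^2+a_iv^2$, with
\be
a_{0,A}=\tfrac12(\lambda_1+\lambda_2\pm2\lambda_3),\qquad
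a_\pm=\tfrac12\lambda_1 .
\ee
The DM is the state $H_0$, and its Higgs coupling is $\lambda_\DM=2a_0$. Sums
over $i$ run over the four real inert fields, so $a_\pm$ is counted twice. We
assume throughout that $m_1^2>0$, $\lambda_S>0$ and $0\le a_0\le a_A,a_\pm$.
Then $V_0$ is bounded below and is minimized by $S=0$ for every $H$. We
therefore study the direction $S=0$, $|H|^2=h^2/2$, for $0\le h\le5v$.

Tree-level unitarity requires the eigenvalues of the scalar scattering matrix
to be below $8\pi$ in magnitude. From the list in ref.\ \cite{BDKM}, those that
matter here are
\begin{align}
e_1&=3(\lambda+\lambda_S)+\Big[9(\lambda-\lambda_S)^2
+\big(\textstyle\sum_ia_i\big)^2\Big]^{1/2},\nonumber\\
e_2&=5a_A-a_0-2a_\pm,\qquad e_3=4a_\pm-a_0-a_A .
\label{unit}
\end{align}

We use the Landau gauge one-loop potential with on-shell counterterms
\cite{AH} and resummed thermal masses \cite{Parwani}. A boson with $n$ degrees
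of freedom, vacuum mass $m$ and field-dependent mass $M$ contributes $nF(M^2)$,
where
\begin{align}
F={}&\frac{1}{64\pi^2}\left[M^4\left(\ln\frac{M^2}{m^2}-\frac32\right)
+2M^2m^2\right]\nonumber\\
&+\frac{T^4}{2\pi^2}\int_0^\infty\! dx\,x^2
\ln\left(1-e^{-\sqrt{x^2+y^2}}\right)
\label{F}
\end{align}
and $y=M/T$. The top quark contributes the fermionic analog, with an overall
minus sign and $n=12$. For the Goldstone bosons we put $m=m_h$ in the logarithm
and omit the term $2M^2m^2$. The real part is taken when $M^2<0$.

Each mass has the form $M^2=M_0^2+ah^2+cT^2$. For the $W$, $Z$ and top,
$M_0=0$ and $a=m^2/v^2$. The Higgs and Goldstone bosons have
$M_0^2=-\lambda v^2$, with $a=3\lambda$ and $a=\lambda$ respectively. Taking
$v=246.22$ GeV and $(m_h,m_W,m_Z,m_t)=(125.2,80.37,91.19,172.6)$ GeV gives
\begin{align}
\lambda&=0.12928,& a_t&=0.4914,\nonumber\\
a_W&=0.10655,& a_Z&=0.13717 .
\end{align}
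The longitudinal gauge fields have $c=2g^2$ and $2g'^2$, and the two doublets
have \cite{BPS}
\begin{align}
c_H&=0.398+\tfrac1{12}\textstyle\sum_ia_i,\nonumber\\
c_S&=0.0876+\tfrac12\lambda_S+\tfrac1{12}\textstyle\sum_ia_i .
\end{align}
The proofs remain valid for any smaller nonnegative $c_H$ and $c_S$. They thus
allow for the decoupling of heavy fields from the thermal masses.

Let $z=h^2/v^2$ and $t=T^2/v^2$, and define
\be
D=\frac{2}{v^4}\frac{\partial V}{\partial z},\quad
C=\frac{\partial D}{\partial z},\quad
q=2\int_0^1\!du\,u\,C(uz).
\ee
At tree level $D=\lambda(z-1)$ and $C=q=\lambda$. Integration by parts gives
\be
\tfrac12z^2q=zD-\frac{2}{v^4}\left[V(z)-V(0)\right].
\label{key}
\ee
Hence a stationary point at $z>0$ with $V(z)\le V(0)$ must have $q\ge0$, and a
minimum degenerate with the origin must have $q=0$.

Put $\phi(x)=x\ln|x|-x+1$, which is nonnegative for $x\ge0$. Differentiating
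eq.\ (\ref{F}), the contributions of a boson are
\begin{align}
D_B&=\frac{na\,m^2}{16\pi^2v^2}\,\phi\Big(\frac{M^2}{m^2}\Big)
+\frac{nat}{2\pi^2}\sum_{j\ge1}\frac yjK_1(jy),\label{DB}\\
C_B&=\frac{na^2}{16\pi^2}\Big[\ln\frac{M^2}{m^2}
-4\sum_{j\ge1}K_0(jy)\Big]\label{CB1}\\
&=\frac{na^2}{16\pi^2}\Big[\ln\frac{c_BT^2}{m^2}-\frac{2\pi}{y}+R\Big].
\label{CB2}
\end{align}
For Goldstone bosons, $\phi$ is replaced by $\phi-1$. The thermal term in
(\ref{DB}) decreases with $y$ from the value $nat/12$. Eq.\ (\ref{CB2}) is the
exact Matsubara form (ref.\ \cite{GR}, eq.\ 8.526), with
$c_B=(4\pi e^{-\gamma})^2=49.78$ and
\be
R=2\sum_{l\ge1}\left[l^{-1}-(l^2+\epsilon)^{-1/2}\right],\qquad
\epsilon=\frac{y^2}{4\pi^2}.
\ee
Term by term, $0\le R\le\zeta(3)\epsilon$ for $M^2>0$, and $C_B$ is increasing
and concave in $M^2$. For $M^2<0$ the term $2\pi/y$ has no real part, and
$-\zeta(3)|\epsilon|(1-|\epsilon|)^{-3/2}\le R<0$.

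We only need $t\ge0.02$. There $M^2\ge-\lambda v^2$ implies $\epsilon>-0.164$
and $R>-0.26$. Since $\ln(c_BT^2/m_h^2)>1.34$, every SM boson obeys
\be
\ln(c_BT^2/m^2)+R>0 .
\label{pos}
\ee
The longitudinal $Z$ and photon mix. The first two derivatives of
${\rm Tr}\,F$ for this pair are averages of $F'$ and $F''$ between the two
eigenvalues, with total weights $a_Z$ and $a_Z^2$. We can therefore bound the
pair as a single field with $m=m_Z$ whose mass lies in that interval.

For the top quark, with $k_t=12a_t^2/16\pi^2=0.01835$,
\begin{align}
C_t&=-k_t\Big[\ln z+4\sum_{j\ge1}(-1)^{j+1}K_0(jy)\Big]\nonumber\\
&=-k_t\left[\ln(c_Ft/a_t)+R_F\right].
\label{Ct}
\end{align}
Here $c_F=c_B/16$, and $R_F$ is $R$ with $l=\frac12,\frac32,\dots$, so that
$0\le R_F\le7\zeta(3)\epsilon$. The alternating sum equals $\int dp\,n_F/E$, so
$C_t$ decreases with $T$. Also $D_t\ge-k_t\phi(z)$, and
$D_t(0)=a_tt/2-k_t$.

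Since $\phi(z)\le(z-1)\ln z$ for $z\ge1$, at any temperature
\be
D\ge(z-1)(\lambda-k_t\ln z)-\frac{6\lambda^2}{16\pi^2}>0
\label{large}
\ee
for $1.01\le z\le25$. All minima thus lie at $z<1.01$.\\

{\bf Analytic results.} Let $r_i=a_iv^2/m_i^2$ be the fraction of $m_i^2$ that
comes from the Higgs field. The spectrum enters through three numbers,
\begin{align}
X&=\sum_ia_i^2r_i,\qquad p=\frac{c_S}{X}\sum_ia_ir_i,\nonumber\\
b&=\sum_i\frac{a_i^2}{16\pi^2}\frac{\phi(1-r_i)}{r_i}.
\end{align}
The first is observable. The inert loops shift $V'''(v)$ by $Xv/4\pi^2$, so the
Higgs self-coupling changes relative to its tree-level value by \cite{KOS}
\be
\delta\kappa_\lambda=X/(24\pi^2\lambda)=X/30.6 .
\label{kappa}
\ee
We will use the reference temperatures $t_0=0.02$ and $t_1=0.3$, that is,
$T_0\simeq35$ GeV and $T_1\simeq135$ GeV.

\medskip\noindent
{\it Theorem 1.} Let $m_1\ge150$ GeV, $\lambda_S\le0.1$ and
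$\sum_ia_i<8\pi$. Suppose that either
\begin{itemize}
\item[(I)] $X\ge26$, $p\le0.3$ and $b\le0.13$; or
\item[(II)] $m_1\le250$ GeV, $4.2\le a_A\le4.8$, $a_0\le0.005$ and
$a_\pm\le0.01$.
\end{itemize}
Then there is a first order transition out of $h=0$ with $T_0<T_c<T_1$ and
$v_c/T_c>1$. Every phase that can nucleate between $T_c$ and $T_0$ has $h>T$,
and at $T_0$ the symmetric phase is unstable.

\medskip\noindent
{\it Proof.} In case (II) the hypotheses give
\be
k_A\equiv\frac{a_A^2}{16\pi^2}\ge0.1117,\quad r_A\ge0.8029,\quad
\frac{c_S}{a_A}\le\frac7{60},
\label{II}
\ee
as well as $c_S\le0.54$ and $m_1^2/v^2\le1.031$. They also give $r_A<0.929$,
and hence $b<0.117$.

{\it Step 1: $q<0$ for $0<z\le t$ and $t_0\le t\le t_1$.} Consider first the SM
fields. We drop $R_F$. For the scalars and longitudinal vectors we drop
${\rm Re}(R-2\pi/y)$, which is negative because $y^2<3$. For the transverse
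vectors, $R$ adds less than $10^{-5}$ to $q$, while the term $2\pi/y$
integrates to $-na^{3/2}\sqrt{t/z}/6\pi$. Thus
\begin{align}
q_\SM\le{}&\lambda-k_t\ln\frac{c_Ft}{a_t}
+\sum_B\frac{na^2}{16\pi^2}\ln\frac{c_BT^2}{m^2}\nonumber\\
&-\frac{4a_W^{3/2}+2a_Z^{3/2}}{6\pi}+10^{-5}.
\end{align}
At $t_1$ the first four terms are $0.12928-0.01177+0.00896-0.01277$. With
$\sum_Bna^2/16\pi^2=0.00206$, this gives
\be
q_\SM\le Q(t)\equiv0.1138+0.0163\ln(0.3/t).
\ee

In case (I), we drop the Bessel functions in (\ref{CB1}) and use
$\ln x\le x-1$, with
\be
M_i^2/m_i^2=1-r_i(1-z-c_St/a_i).
\ee
The weight $2u$ has mean $2/3$, so
\begin{align}
q&\le Q(t)-\frac{X}{16\pi^2}\left[1-\left(\tfrac23+p\right)t\right]\nonumber\\
&\le Q(t)-0.1646\left(1-\tfrac{29}{30}t\right).
\end{align}
The last expression is convex in $t$. It is below $0.1580-0.1614$ at $t_0$ and
below $0.1138-0.1168$ at $t_1$, so it is negative throughout.

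In case (II), the three light inert fields add less than $10^{-6}$, which the
rounding in $Q$ absorbs. Since $C_A$ is concave and increasing in $M^2$, its
average is at most its value at $z=2t/3$. Calling the corresponding argument
$\bar y$, eq.\ (\ref{II}) gives
\begin{align}
q\le{}&Q(t)+0.1117\ln\left[1-0.8029(1-0.7834\,t)\right]\nonumber\\
&-4k_AK_0(\bar y).
\end{align}
The derivative of the first line changes sign at most once, from negative to
positive. Its maximum on any interval is therefore at an endpoint. At $t=0.02$,
$0.2$ and $0.3$ it is less than $-0.016$, $-0.005$ and $+0.008$ respectively.
This settles $t\le0.2$. For $t\ge0.2$ we have
$\bar y^2\le1.031/0.2+0.54+3.2<9$. As $K_0(3)=0.0347$, the second line is then
below $-0.015$, and again $q<0$.

{\it Step 2: $D>0$ for all $z$ at $t=t_1$.} Integrating (\ref{Ct}) from $z=0$
with the upper bound on $R_F$ gives
\be
D_t\ge0.05535-0.01178\,z-0.00321\,z^2 .
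\ee
Integrating (\ref{CB2}) with $R\ge0$ gives, for the transverse vectors,
\be
D_\perp\ge0.01803+0.00253\,z-0.0105\sqrt z .
\ee
By (\ref{DB}), the other SM bosons contribute at least
$-6\lambda^2/16\pi^2>-0.00064$ when $M^2\ge0$. A scalar with $M^2<0$
contributes positively, since integrating (\ref{CB2}) down from $M^2=0$ gives
$D_B\ge na[t_1/12-\lambda\ln(c_Bt_1/2\lambda)/16\pi^2]>0$. Adding the tree term
and using $\sqrt z\le z+\frac14$,
\be
D_\SM\ge-0.0592+0.1095\,z-0.0033\,z^2 .
\ee
This is positive for $0.56\le z\le25$, and the inert terms are nonnegative. It
remains to treat $z\le0.56$, where $D_\SM\ge0.1076\,z-0.0592$.

In case (I) we use the series
\be
\phi(1-x)=\sum_{j\ge2}\frac{x^j}{j(j-1)},\qquad0\le x\le1 .
\label{series}
\ee
It gives $\phi(1-x)\ge\frac12\max(x,0)^2$. By Jensen's inequality with weights
$a_i^2r_i/X$, the inert fields contribute at least
$X(1-z-pt_1)^2/32\pi^2$. Therefore
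\be
D\ge0.0823\,(0.91-z)^2+0.1076\,z-0.0592>0.003 .
\ee

In case (II), eq.\ (\ref{series}) shows that the first term of $D_A$ is at
least $(k/r)\,\phi[1-r(0.965-z)]$, with $k=0.1117$ and $r=0.8029$. We apply the
tangent inequality $\phi(x)\ge1-e^{-s}-sx$ with $s=0.1076/k$, which cancels the
$z$ dependence. The sum of this term and $D_\SM$ is then at least
\be
\frac{k(1-e^{-s})-0.1076}{r}+0.1038-0.0592>-0.0034 .
\ee
For the thermal term of $D_A$, we have
$y^2\le(1.031+4.8\times0.56)/0.3+0.54<3.6^2$. With $K_1(3.6)=0.01979$, its
$j=1$ part alone exceeds $0.0045$. Hence $D>0$.

{\it Step 3: $D<0$ at $z=0$, $t=t_0$.} The tree term and the top quark give
$-\lambda-k_t+a_tt_0/2<-0.1427$. Each SM boson contributes no more than it
would at $M^2=0$. For the vectors this follows from (\ref{DB}), because
$M^2<m^2$. For the scalars, which here have $M^2<0$, it follows from
(\ref{pos}). Their total is therefore at most
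\be
\sum_B\frac{nat_0}{12}+\frac{6a_W^2+3a_Z^2+6\lambda^2}{16\pi^2}<0.0045 .
\ee
The inert vacuum terms give at most $b+10^{-5}$. The last number covers fields
with $a_i<c_St_0$, for which $M_i>m_i$. The inert thermal terms have $y>4.3$,
so the sum in (\ref{DB}) is below $0.039$ and they give less than $0.001$.
Altogether
\be
D(0,t_0)<b-0.137<0 .
\label{spin}
\ee

{\it Step 4.} Let $T_c$ be the supremum of the temperatures in $[T_0,T_1]$ at
which $\min V<V(0)$. By Step 3, $T_c>T_0$. By (\ref{key}) and Step 1, any
stationary point with $h>0$ and $V\le V(0)$ has $h>T$. By (\ref{large}), this
includes the global minimum whenever it is not at the origin. Approaching
$T_c$ from below, we obtain a point $v_c\ge T_c$ with $V(v_c)\le V(0)$. Step 2
then forces $T_c<T_1$, so by continuity $v_c$ and the origin are degenerate
global minima. Finally, Step 1 excludes $v_c=T_c$. $\square$

\medskip
The instability at $T_0$ means that the universe cannot be trapped in the
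symmetric phase. It also ends in the right vacuum. At $T=0$ the SM bosons
contribute at most $0.0025$ to $D$ for $z\le1$, since $\phi\le1.85$ on
$[-\frac12,1]$. Eq.\ (\ref{series}) then gives
\be
D\le-\lambda(1-z)+(b-\tfrac12k_t)(1-z)^2+0.0025,
\ee
which is negative for all $z\le0.97$. The same estimates, run in the opposite
direction, limit the DM mass.

\medskip\noindent
{\it Theorem 2.} If tree-level unitarity holds and $m_\DM\ge2.9$ TeV, the
transition out of $h=0$ cannot have $v_c/T_c\ge1$.

\medskip\noindent
{\it Proof.} From $e_1<8\pi$ we have $\sum_ia_i<8\pi$, and so $a_0<2\pi$.
Adding the first of these to $e_2<8\pi$ and to $e_3<8\pi$ gives
$a_A,a_\pm<8\pi/3$. Hence $\sum_ia_i^3<(8\pi)^3/9$ and $m_1^2/v^2>132.4$, so
\be
\frac{v^2}{16\pi^2m_1^2}\sum_ia_i^3<0.0844 .
\ee
This also bounds $b$, so (\ref{spin}) holds and any such transition has
$t>t_0$. By (\ref{key}) and (\ref{large}), it suffices to show that $q>0$ for
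$t_0\le t\le z\le1.01$.

For the inert fields we use $\ln x\ge1-1/x$ and $M_i^2\ge m_1^2$. The Bessel
terms have $y>11$ and are negligible. These fields contribute at least
$-0.0844(1-\frac23z)-10^{-4}$.

The top contribution is smallest at $t=z$. Using (\ref{Ct}) and
$\ln3z\le3z-1$, it is at least
\be
-k_t\left[\ln(c_Fz/a_t)+0.07\right]\ge0.0033-0.0551\,z .
\ee

By (\ref{pos}), only the terms $2\pi/y$ of the SM bosons can be negative. The
transverse vectors give at least $-0.0128$, as computed in Step 1. The
longitudinal ones have $y^2\ge2g'^2>0.24$ and give at least $-0.0034$. For the
scalars, $M^2$ may vanish at some $u=u_0\in[0,1]$ in the integral defining $q$.
In that case
\be
2\int_{u_0}^1\!\frac{u\,du}{\sqrt{u-u_0}}
=\tfrac43(1+2u_0)\sqrt{1-u_0}\le\tfrac43\sqrt2 ,
\ee
and the integral is smaller if $u_0$ lies outside $[0,1]$. They therefore give
at least $-\sqrt2\,[(3\lambda)^{3/2}+3\lambda^{3/2}]/6\pi>-0.0286$.

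Adding these bounds to $\lambda$ gives $q>0.003$. $\square$\\

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$m_\DM$ (GeV)&$\lambda_\DM$&$a$&$m_A=m_\pm$ (GeV)&$w$&$\rho d$&
max.\ $f_{\rm rel}$ (\%)&max.\ $\sigma_{\rm eff}$ ($10^{-47}$cm$^2$)&
$\delta\Gamma_{\gamma\gamma}/\Gamma_{\gamma\gamma}$ (\%)\\ \hline
200 &0&3.24&486 &1.00&0.87&0.19&0  &$-8.4$\\
500 &0&4.16&709 &1.00&2.75&0.11&0  &$-5.1$\\
1800&0&8.12&1932&0.65&7.55&0.43&0  &$-1.3$\\
1000&1&5.74&1148&0.92&4.52&0.19&1.7&$-2.7$\\
1250&1&6.51&1388&0.82&5.38&0.26&1.5&$-2.1$\\
1700&1&7.82&1826&0.66&6.80&0.46&1.5&$-1.5$
\end{tabular}
\end{ruledtabular}
\caption{Models satisfying condition (I) of Theorem 1, with $a$ obtained from
eq.\ (\ref{curve}) and rounded upward. The last three columns follow from eqs.\
(\ref{frel}), (\ref{seff}) and (\ref{gg}).}
\label{tab}
\end{table*}

{\bf Dark matter and Higgs signals.} Condition (I) applies to arbitrary inert
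spectra. To exhibit viable models we take the custodial limit
$a_A=a_\pm\equiv a$ and consider the family
\be
a^3=\tfrac{26}{3}\left(m_\DM^2/v^2+a-a_0\right),
\label{curve}
\ee
for which the three heavy fields contribute exactly 26 to $X$.

For $\lambda_\DM=0$ and $200\ {\rm GeV}\le m_\DM\le1.8$ TeV, $a$ increases from
3.23 to 8.11. Then $p\le\frac14+0.138/a<0.3$. Also $r=26/3a^2<0.831$, and
$\phi(1-r)/r^2$ is increasing, so $b<0.127$. For $0\le\lambda_\DM\le1$ and
$1\le m_\DM/{\rm TeV}\le1.7$, one has $a>5.7$ and $r<0.27$, which give $p<0.29$
and $b<0.1$. Theorem 1 therefore applies in both ranges.

Unitarity holds as well, since the largest eigenvalue is
$e_1<3a+a_0+0.7<8\pi$. In region (II) it is $e_2\le24$. Combining the two
theorems, the largest DM mass compatible with a strong EWPT lies between 1.8 and
2.9 TeV.

The couplings that drive the transition also deplete the DM, through
annihilation into longitudinal vector bosons \cite{HLLR}. At threshold the
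contact, Higgs exchange and inert exchange diagrams for $H_0H_0\to V_LV_L$ sum
to
\be
{\cal M}_V=\frac2{v^2}\left[(1+\eta)P_V-\frac{P_V^2-m_V^4}{P_V+d_Vv^2}\right].
\ee
Here $P_V=2m_\DM^2-m_V^2$, $\eta=\lambda_\DM v^2/(4m_\DM^2-m_h^2)$,
$d_W=a_\pm-a_0$ and $d_Z=a_A-a_0$. At large mass ${\cal M}_W\to\lambda_1$, as
the equivalence theorem requires. Since $\eta\ge0$, we have
${\cal M}_V\ge2\rho_Vd_V$ with $\rho_V=P_V/(P_V+d_Vv^2)$. Denoting the final
state velocities by $\beta_V$,
\be
\sigma v\ge\frac{2\beta_W(\rho_Wd_W)^2+\beta_Z(\rho_Zd_Z)^2}{16\pi m_\DM^2}.
\label{sv}
\ee

With coannihilation, the effective cross section is at least $w^2\sigma v$
\cite{GS}, where
\be
w^{-1}=\sum_i(m_i/m_\DM)^{3/2}e^{-(m_i-m_\DM)/T}.
\ee
We evaluate $w$ at $T=m_\DM/25$; later freeze-out only increases it. As in
ref.\ \cite{CK}, we estimate the relic fraction by
$f_{\rm rel}=\langle\sigma v\rangle_0/\langle\sigma v\rangle$, with
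$\langle\sigma v\rangle_0=2.2\times10^{-26}\,$cm$^3$/s \cite{SDB}. This
prescription and the threshold approximation are accurate to some tens of
percent, and the bounds that follow share that accuracy.

In the custodial limit, writing $d=a-a_0$, $\rho=\rho_Z$ and $\beta=\beta_Z$,
\be
f_{\rm rel}\le\frac{16\pi m_\DM^2\langle\sigma v\rangle_0}{3\beta(w\rho d)^2}.
\label{frel}
\ee
The cross section on nucleons is
$\sigma_{\rm SI}=\lambda_\DM^2f_N^2m_N^4/(4\pi m_h^4m_\DM^2)$ \cite{BHR}. For
$f_N=0.3$, the combination probed by experiment obeys
\be
\sigma_{\rm eff}\equiv f_{\rm rel}\sigma_{\rm SI}\le
2.8\times10^{-46}\,{\rm cm}^2\,\frac{\lambda_\DM^2}{\beta(w\rho d)^2}.
\label{seff}
\ee
The LZ limit \cite{LZ} at large mass is about
$3\times10^{-47}\,{\rm cm}^2\,(m_\DM/{\rm TeV})$ \cite{BMU}. Table \ref{tab}
lists examples, all of which satisfy it. The zeros at $\lambda_\DM=0$ are
tree-level values; loop corrections shift the coupling at which the scattering
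amplitude vanishes \cite{KYR}.

The table also controls the intermediate masses. Along eq.\ (\ref{curve}),
$\rho d$ increases with $m_\DM$ while $w$ decreases, and both increase when
$\lambda_\DM$ is lowered. Pairing $\rho d$ from one row with $w$ from the next
shows that $w\rho d>3.4$ for all $1\le m_\DM/{\rm TeV}\le1.7$ and
$0\le\lambda_\DM\le1$. In this whole range, therefore,
\be
f_{\rm rel}<0.8\%,\qquad\sigma_{\rm eff}<2.5\times10^{-47}\,{\rm cm}^2 .
\ee
Subdominant DM with a Higgs coupling of order one, as proposed in ref.\
\cite{CK}, thus survives at the TeV scale. For $\lambda_\DM=1$ the tabulated
bounds lie a factor of 2--4 below the present limit. The cancellation
$\lambda_\DM/\lambda_1$ is then 6--9\%, compared with 1--4\% in the resonant
region \cite{BC}.

In region (II) the $ZZ$ term of (\ref{sv}) is smallest at the lowest $m_\DM$
and $a_A$. With $w\ge1/3$ it gives $f_{\rm rel}<3.4\%$ at 250 GeV and
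$f_{\rm rel}<9\%$ throughout. These bounds are conservative, since they omit
every coannihilation channel. They suffice to satisfy LZ for all
$\lambda_\DM\le0.01$.

The charged scalar modifies the diphoton width by the factor \cite{BC}
\be
\Gamma_{\gamma\gamma}/\Gamma^\SM_{\gamma\gamma}=(1-r_\pm A_0/6.5)^2,
\label{gg}
\ee
where $A_0=(\arcsin^2\!\sqrt\tau-\tau)/\tau^2$ and $\tau=m_h^2/4m_\pm^2$. The
familiar 10\% deficit is the limit $r_\pm\to1$, $A_0\to1/3$. Along eq.\
(\ref{curve}) it falls to 1.3\%. In region (II) it never exceeds 0.3\%, and it
vanishes for $a_\pm=a_0=0$. At that point the portal interaction reduces to
the single term $2a_A({\rm Im}\,H^\dagger S)^2$, which has the twisted
custodial symmetry \cite{GH}. The transition is driven by the pseudoscalar
alone, with $m_A\simeq525$--$595$ GeV.

In both custodial limits the oblique parameter $\Delta T$ vanishes, while
\cite{BHR}
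\be
\Delta S=\frac1{2\pi}\int_0^1\!dx\,x(1-x)
\ln\frac{xm_\DM^2+(1-x)m_A^2}{m_\pm^2}.
\ee
For $m_A=m_\pm$ this lies between $-5/72\pi$ and 0. For $m_\pm=m_\DM$ it is
positive, and by concavity it is at most $\ln(1+a_Av^2/2m_\DM^2)/12\pi$. In
region (II) this is below 0.041 when $m_\DM\ge200$ GeV. These values are inside
the 95\% contour of the fit quoted in ref.\ \cite{BG}, namely
$\Delta S=0.008\pm0.071$ and $\Delta T=0.021\pm0.055$ with correlation 0.92.
The lightest models of region (II) reach the edge of that contour, so improved
precision data can test this region.

The signal common to both regions is the Higgs self-coupling. Eq.\
(\ref{kappa}) gives $0.46<\delta\kappa_\lambda<0.70$ in region (II). In region
(I) it gives $0.84<\delta\kappa_\lambda<1.35$, where the upper limit follows
from $b\ge X/32\pi^2$.\\

\noindent{\bf Conclusions.} We have proved that the resummed one-loop potential
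of the inert doublet model has a strongly first order EWPT throughout two
explicit regions. Together they contain every DM mass from 150 GeV to 1.8 TeV,
consistently with unitarity and LZ. For $\lambda_\DM\ge0$, no strong transition
is possible above 2.9 TeV. The diphoton deficit can be anywhere near its
previously predicted size, but it can also be at the percent level or absent.
A SM-like diphoton rate would therefore not exclude the scenario, even together
with a null result in direct detection. A measurement of the Higgs
self-coupling is the appropriate test of both regions.

The theorems concern the one-loop potential along $S=0$, and they inherit its
limitations, including the gauge dependence of $v_c/T_c$. The largest
scattering eigenvalue is about 10 at the light end of eq.\ (\ref{curve}), and
it approaches $8\pi$ at the heavy end and in region (II). Two-loop effects on
the transition \cite{LMN,Senaha} and on $h\to\gamma\gamma$ \cite{ABK} may then
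be significant, and perturbative results at such couplings call for a
nonperturbative check \cite{KKNRTV}. We have not computed the Landau pole,
which cannot be far above the inert masses, nor recast LHC searches for the
lighter spectra. Generating the baryon asymmetry would also require a new
source of CP violation.

\end{document}
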